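\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\g{\gamma}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}
\def\vk{\varkappa}
\def\vp{\varphi}
\def\Ups{\Upsilon}
\def\rA{\mathrm{A}}
\def\cL{\mathcal{L}}
\def\hf{\mathfrak{h}}
\def\fM{\mathfrak{M}}
\def\MM{\mathbb{M}}
\def\RR{\mathbb{R}}
\def\Ho{\mathring{W}}
\def\la{\langle}
\def\ra{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvr}{div}
\allowdisplaybreaks

\begin{document}

\title{Operator estimates for non-periodically perforated domains
in the strange term regime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
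\maketitle

\begin{quote}\small
\noindent\textbf{Abstract.} We give a short self-contained proof of
D.I.~Borisov's operator estimates for a second order elliptic equation in a
domain with small non-periodically placed cavities. The cavities carry Dirichlet
or nonlinear Robin conditions, and homogenization creates a strange term. We
control the corrector by the maximum principle and a Caccioppoli inequality, so
no uniform regularity theory at the cavities is needed. All statements on order
sharpness come from one periodic example. In dimension two, one term of the
convergence rate turns out to be redundant.
\end{quote}

\section{Introduction}

In homogenization theory, an operator estimate bounds the distance between the
perturbed and the limiting solution by a small factor times the $L_2$-norm of the
right hand side. For domains with many small cavities the classical results
concern a fixed right hand side. If the cavities have the critical size, the
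limiting equation gains a potential, the strange term \cite{MK}, \cite{CM}; error
bounds with a corrector were given in \cite{KM}. Norm resolvent convergence for
periodically placed balls was proved in \cite{CDR}. Its rate was estimated in
\cite{KPo} for congruent Dirichlet cavities and in \cite{KPl} for balls with a
linear Robin condition.

Non-periodic perforations were studied for the Laplacian in \cite{AP}, \cite{Is}.
Non-symmetric operators, cavities of general shapes and nonlinear Robin
conditions were treated in \cite{BK}, where the solution vanishes in the limit,
and in \cite{B}, where the strange term appears. Our subject is the main theorem
of the latter paper, \cite[Thm.~2.1]{B}. The original proof is the only one known
to us. It rests on uniform pointwise bounds for the corrector and its gradient up
to the boundaries of the cavities. These are obtained by a Kelvin transform,
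boundedness estimates of De Giorgi type, $W_p^2$- and Schauder estimates, and
expansions at infinity with uniform remainders. Sharpness is examined there by
means of two-scale constructions.

In this paper we show that much less information on the corrector $W$ is
sufficient. On a cell of size $\e$, the functions $1-W$ and $\nabla W$ have mean
moduli $O(\e^2)$ and $O(\e)$, and $\nabla W$ is a bounded multiplier from $W_2^1$
to $L_2$. These facts follow from the maximum principle and one choice of a test
function, and they bound every error term in the interior of the cell. A
spherical mean identifies the strange term, and the nonlinear boundary terms are
handled by completing a square. Apart from one elementary barrier, the argument
needs no pointwise gradient bound near the cavities. We use no result of
\cite{B} or \cite{BK}.

Several ingredients are borrowed. Reading the strange term off the flux through
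the outer boundary of a cell is the method of \cite{CM}, \cite{KM}. Decay bounds
for capacitary potentials and the subtraction of cell averages are used in
\cite{MK}, \cite{KPo}. The test function in Lemma~\ref{lm:max} is the usual one
for $L_\infty$-contractivity of complex forms \cite[Ch.~2]{Ou}. The energy
estimate for $u_\e-u_0\Xi_\e$, the extension by reflection, and the use of an
intermediate potential for sharpness follow \cite{B}. Inequalities like those of
Section~\ref{sec:aux} appear in \cite{BK}. What we add is the reduction of the
whole theorem to Lemmata~\ref{lm:mult} and~\ref{lm:flux}, with elementary proofs
of both.

\section{Problem and main results}

\subsection{Formulation of problem}

Let $\Om\subseteq\RR^n$, $n\geq2$, be a domain, possibly unbounded, whose boundary
is empty or of class $C^2$. For an unbounded boundary this is understood
uniformly, as required for the global $W_2^2$-estimate used both in \cite{B} and
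here. Let
\[
\cL:=-\dvr\rA\nabla+P\cdot\nabla+P_0 ,
\]
where $\rA\in W_\infty^1(\Om)$ is a real symmetric matrix, $\rA\geq c_0>0$, and
$P,P_0\in L_\infty(\Om)$ are complex-valued. The dot product is bilinear.

Given a small $\e>0$ and $0<\eta(\e)\leq1$, put $\rho:=\e\eta$. The cavities are
$\om_k:=M_k+\rho\,\hat\om_k$, where $M_k\in\Om$, the $\hat\om_k$ are bounded
$C^2$-domains, and $k$ runs over an at most countable set $\MM=\MM_D\sqcup\MM_R$.
All these objects depend on $\e$. We denote by $\theta$, $\theta_D$, $\theta_R$
the unions of the cavities over $\MM$, $\MM_D$, $\MM_R$, and let
$\Om^\e:=\Om\setminus\overline\theta$. For $f\in L_2(\Om)$ the perturbed problem is
\begin{equation}\label{pert}
(\cL-\lambda)u_\e=f\ \text{ in }\Om^\e,\qquad
u_\e=0\ \text{ on }\p\Om\cup\p\theta_D,\qquad
\nu\cdot\rA\nabla u_\e+a^\e(x,u_\e)=0\ \text{ on }\p\theta_R,
\end{equation}
where the unit normal $\nu$ points into the cavities. With $\vk:=|\ln\eta|+1$ for
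$n=2$ and $\vk:=1$ for $n\geq3$, we assume that
\begin{equation}\label{crit}
\g_\e:=\e^{-2}\eta^{n-2}\vk^{-1}\to\g\in[0,\infty),\qquad\e\to+0.
\end{equation}
The homogenized problem is
\begin{equation}\label{hom}
(\cL+\g\Ups\beta-\lambda)u_0=f\ \text{ in }\Om,\qquad u_0=0\ \text{ on }\p\Om,
\qquad \Ups:=|\p B_1(0)|\sqrt{\det\rA}.
\end{equation}
The function $\beta$ is defined below; for $\g=0$ the potential is absent.

\subsection{Main assumptions}

\textbf{A1.} There are fixed $0<R_1<R_2<R_3$ such that each $\hat\om_k$ contains a
ball of radius $R_1$ and lies in $B_{R_2}(0)$, the set
$B_{R_2}(0)\setminus\hat\om_k$ is connected, and the balls $U_k:=B_{\e R_3}(M_k)$
are disjoint and lie in $\Om$. For $k\in\MM_R$, a neighbourhood of $\p\hat\om_k$
of fixed width $\tau_0$ lies in $B_{R_2}(0)$ and carries normal coordinates
$(\tau,s)$, where $\tau$ is the distance along $\nu$. This change of variables and
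its inverse have uniformly bounded derivatives up to the second order.

\smallskip
The function $a^\e(x,u)$ is complex-valued, measurable in $x$, Lipschitz in $u$
uniformly in $x$, and
\begin{equation}\label{mon}
a^\e(x,0)=0,\qquad
\RE\big(a^\e(x,u_1)-a^\e(x,u_2)\big)\overline{(u_1-u_2)}\geq-\mu_0|u_1-u_2|^2,
\qquad 0\leq\rho\vk\mu_0\to0.
\end{equation}
Unlike \cite{B}, we let the Lipschitz constant depend on $\e$; the next
assumption in fact forces this.

\smallskip\noindent
\textbf{A2.} We have $\MM_R=\MM_{R,1}\sqcup\MM_{R,2}$, and on $\p\om_k$
\begin{align*}
&\RE a^\e(x,u)\overline u\geq\mu_1|u|^2, && k\in\MM_{R,1},\\
&a^\e(x,u)=\rho^{-1}b_k(x)u+\tilde a_k(x,u),\quad \RE b_k\geq c_2>0,\quad
|\tilde a_k(x,u)|\leq\mu_2|u|, && k\in\MM_{R,2}.
\end{align*}
Here $\rho\vk^{-1}\mu_1\to+\infty$, $\rho\vk\mu_2\to0$, the constant $c_2$ is fixed,
and the functions $b_k(M_k+\rho\,\cdot)$ are uniformly bounded in
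$C^1(\p\hat\om_k)$.

\smallskip
Put $\rA_k:=\rA(M_k)$ and $r_k(x):=|\rA_k^{-1/2}(x-M_k)|$. We call $w$ a
\emph{cell solution} if, in the weak sense, $\dvr\rA_k\nabla w=0$ outside
$\overline{\om_k}$ and on $\p\om_k$
\begin{equation}\label{bc}
w=0\quad(k\in\MM_D\cup\MM_{R,1}),\qquad
\nu\cdot\rA_k\nabla w+\rho^{-1}b_kw=0\quad(k\in\MM_{R,2}).
\end{equation}
For $n\geq3$, let $X_k$ be the cell solution in $\RR^n\setminus\overline{\om_k}$
with
\begin{equation}\label{X}
X_k=1+K_k(\rho/r_k)^{n-2}+O(r_k^{1-n}),\qquad r_k\to\infty .
\end{equation}
Let $q_k:=(2-n)K_k$ for $n\geq3$ and $q_k:=1$ for $n=2$. We define
\[
\beta_\e:=\frac{q_k}{|B_{R_3}(0)|}\ \text{ on }U_k,\qquad
\beta_\e:=0\ \text{ elsewhere}.
\]
Let $\fM$ be the space of multipliers from $W_2^2(\Om)\cap\Ho_2^1(\Om)$ into the
antidual of $\Ho_2^1(\Om)$, with the norm
\[
\|F\|_\fM:=\sup_{u,v}\frac{|\la Fu,v\ra|}{\|u\|_{W_2^2(\Om)}\|v\|_{W_2^1(\Om)}}.
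\]

\noindent\textbf{A3.} The functions $\beta_\e$ converge in $\fM$ to some $\beta$.

\subsection{Main results}

Fix $R_4>0$ such that $E_k:=\{r_k<R_4\e\}\subset U_k$ for all $k$. Let $W_k$ be
the cell solution in $E_k\setminus\overline{\om_k}$ equal to $1$ on $\p E_k$; it
exists and is unique by the Lax--Milgram lemma. The corrector $\Xi_\e$ equals
$W_k$ in $E_k\setminus\overline{\om_k}$ and $1$ in the rest of $\Om^\e$. This is the
corrector of \cite{B}, written with its normalizing constants cancelled.

A term $t(\e)>0$ of a convergence rate is called \emph{order sharp} if, for some
admissible family of problems and some $f\neq0$, the whole rate is $O(t)$ while the
estimated norm is at least $ct\|f\|_{L_2(\Om)}$ with a fixed $c>0$.

\begin{theorem}[Borisov]\label{th}
Assume (\ref{crit}) and A1. If $\MM_R\neq\emptyset$, assume (\ref{mon}) and A2, and
if $\g\neq0$, assume A3. Then there is $\lambda_0\in\RR$, independent of $\e$, such
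that for $\RE\lambda\leq\lambda_0$, small $\e$ and all $f\in L_2(\Om)$ problems
(\ref{pert}), (\ref{hom}) have unique solutions, and
\begin{align}
\|u_\e-u_0\Xi_\e\|_{W_2^1(\Om^\e)}&\leq C\delta(\e)\|f\|_{L_2(\Om)},\label{estW}\\
\|u_\e-u_0\|_{L_2(\Om^\e)}&\leq C\delta(\e)\|f\|_{L_2(\Om)},\label{estL}
\end{align}
where $C$ is independent of $\e$ and $f$, and
\[
\delta(\e):=\e+|\g_\e-\g|+\g\|\beta_\e-\beta\|_\fM
+(\e\eta\vk\mu_1)^{-1/2}+\e\eta\vk\mu_2 .
\]
The term with $\mu_i$ is omitted if $\MM_{R,i}=\emptyset$. The first, second, third
and fifth terms are order sharp in (\ref{estW}). The second and third terms are
order sharp in (\ref{estL}).
\end{theorem}

Our proof also clarifies the role of the last term, since it gives both estimates
with $\e\eta\mu_2$ in place of $\e\eta\vk\mu_2$. For $n=2$ we have
$\e\eta\mu_2=o(\vk^{-1})=o(\e^2)$, so the term can be deleted. Its sharpness for
$n=2$ therefore holds only because it may be of order $\e$, and fails whenever it
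dominates the other terms. For $n\geq3$ we show that it is attained even when it
dominates, and in (\ref{estL}) as well.

\section{Auxiliary lemmata}\label{sec:aux}

From now on $\e$ is small, and $C,c>0$ are independent of $\e$, $k$ and the
functions being estimated. The norms in $L_2(O)$, $W_2^1(O)$, $W_2^2(O)$ are written
$\|\cdot\|_O$, $\|\cdot\|_{1,O}$, $\|\cdot\|_{2,O}$.

When working with one cavity we omit $k$ from $\om_k,U_k,E_k,W_k,X_k,r_k$. We use
the variables $y=\rA_k^{-1/2}(x-M_k)$, in which $r=|y|$ and $\dvr\rA_k\nabla$ is the
Laplacian; the word ``harmonic'' refers to these variables. Fix $R_5$ so that
$B_{\rho R_3}(M_k)\subset\{r<R_5\rho\}$ for all $k$, and put
\[
r_-:=R_5\rho,\quad r_+:=R_4\e,\quad S:=\{r=r_-\},\quad
D:=\{r<r_-\}\setminus\overline\om,\quad G(r):=\int_r^{r_+}t^{1-n}\,dt .
\]
By (\ref{crit}), $\eta^{n-2}\vk^{-1}\leq C\e^2$. Hence $\eta\to0$, $4r_-<r_+$,
$\eta^n\leq C\e^2$, and
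\begin{equation}\label{G}
\frac1{G(r_-)}=g\,\e^n\g_\e\big(1+O(\e^2)\big),\qquad
\e^n\g_\e=\rho^{n-2}\vk^{-1},
\end{equation}
where $g:=(n-2)R_5^{n-2}$ for $n\geq3$ and $g:=1$ for $n=2$.

Let $\la\vp\ra$ be the mean of $\vp$ over the full ball $U$, and
$\vp^\bot:=\vp-\la\vp\ra$. We use the rescaled Poincar\'e and trace inequalities
\begin{equation}\label{PT}
\|\vp^\bot\|_{L_p(U)}\leq C\e\|\nabla\vp\|_{L_p(U)}\quad(p=1,2),\qquad
\|\vp\|_{L_1(\p E)}\leq C\e^{-1}\|\vp\|_{L_1(U)}+C\|\nabla\vp\|_{L_1(U)},
\end{equation}
and the bound $|\la\vp\ra|\leq C\e^{-n/2}\|\vp\|_U$.

\begin{lemma}\label{lm:poin}
Let $k\in\MM_R$ and $v\in W_2^1(D)$. There is a number $v_*$ such that
\begin{equation}\label{poin}
\rho^{-2}\|v-v_*\|_D^2+\rho^{-1}\|v-v_*\|_{\p D}^2\leq C\|\nabla v\|_D^2 .
\end{equation}
Moreover,
\begin{equation}\label{two}
\|v\|_{\p\om}^2\leq C\big(\|v\|_S^2+\rho\|\nabla v\|_D^2\big),\qquad
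\|v\|_S^2\leq C\big(\|v\|_{\p\om}^2+\rho\|\nabla v\|_D^2\big).
\end{equation}
The same holds for any $k$ if $\om$ is replaced by a ball of radius $R_1\rho$
contained in it.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. Then $\overline D$ is connected and uniformly bounded. For
a fixed $d>0$, normal coordinates with uniformly bounded Jacobians and inverse
Jacobians are available in $\overline D$ up to distance $4d$ from $\p D$. Moving
along the normals retracts $\overline D$ onto $F:=\{x\in D:\dist(x,\p D)\geq2d\}$, so
$F$ is connected.

Cover $F$ by a bounded number of balls $B_d(z_i)$, $z_i\in F$. Any two of them are
linked by a chain of intersecting ones. The doubled balls lie in $D$, and
consecutive doubled balls in a chain share a ball of radius $d$. By the Poincar\'e
inequality in balls, the means of $v$ over the doubled balls differ by at most
$C\|\nabla v\|_D$. Taking one of these means as $v_*$, we get
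$\|v-v_*\|_F\leq C\|\nabla v\|_D$. Integration along the normals, starting in the
layer $2d<\dist(x,\p D)<4d$, gives the same bound on $D\setminus F$ and on $\p D$.

Inequalities (\ref{two}) follow from (\ref{poin}), because $\p D=S\cup\p\om$ and both
surfaces have area of order $\rho^{n-1}$.
\end{proof}

Let $V_\e$ consist of the functions in $W_2^1(\Om^\e)$ with zero trace on
$\p\Om\cup\p\theta_D$.

\begin{lemma}\label{lm:ext}
For $k\in\MM_R$ and $v\in W_2^1(E\setminus\overline\om)$,
\begin{equation}\label{trace}
\|v\|_{\p\om}^2\leq C\rho\vk\|v\|_{1,E\setminus\om}^2 .
\end{equation}
Each $v\in V_\e$ has an extension $v\in\Ho_2^1(\Om)$ with
$\|v\|_{1,\Om}\leq C\|v\|_{1,\Om^\e}$.
\end{lemma}

\begin{proof}
In the variables $y$, for a unit vector $e$ and $r_+/2<r<r_+$, the Cauchy--Schwarz
inequality gives
\[
|v(r_-e)|^2\leq2|v(re)|^2+2G(r_-)\int_{r_-}^{r_+}|\p_tv(te)|^2t^{n-1}\,dt .
\]
Integrate in $e$ and average in $r$. By (\ref{G}),
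$\e^{-n}\leq CG(r_-)\leq C\rho^{2-n}\vk$, so
$\|v\|_S^2\leq C\rho\vk\|v\|_{1,E\setminus\om}^2$. Now (\ref{two}) yields (\ref{trace}).

Extend $v$ by zero into the Dirichlet cavities. In a Robin cavity use the normal
coordinates of $\p\om$ and set $v:=v_*+\chi(\tau/\rho)\big(v(-\tau,s)-v_*\big)$. Here
$\chi$ is a fixed cut-off function with $\chi(0)=1$, vanishing beyond $\tau_0/2$. By
(\ref{poin}), $\|\nabla v\|_\om\leq C\|\nabla v\|_D$ and
$\|v\|_\om\leq C(\|v\|_D+\|v-v_*\|_D)\leq C\|v\|_{1,D}$.
\end{proof}

Functions in $V_\e$ are always extended in this way. For $O\subseteq\Om$ put
\[
\hf_O(u,v):=\int_O\Big(\rA\nabla u\cdot\nabla\overline v
+\big(P\cdot\nabla u+(P_0-\lambda)u\big)\overline v\Big)\,dx .
\]
A solution of (\ref{pert}) is a function $u_\e\in V_\e$ such that
\begin{equation}\label{weak}
\hf_{\Om^\e}(u_\e,v)+\big(a^\e(\cdot,u_\e),v\big)_{\p\theta_R}=(f,v)_{\Om^\e}
\qquad\text{for all }v\in V_\e .
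\end{equation}

\begin{lemma}\label{lm:solv}
Let $Q\in L_\infty(\Om)$. There is $\lambda_0<0$ such that, for
$\RE\lambda\leq\lambda_0$ and all open $O\subseteq\Om$,
\begin{equation}\label{coer}
\RE\hf_O(v,v)\geq\tfrac{c_0}2\|v\|_{1,O}^2+\|Q\|_{L_\infty(\Om)}\|v\|_O^2 .
\end{equation}
For such $\lambda$, problem (\ref{pert}) has a unique solution. The equation
$(\cL+Q-\lambda)u=f$ has a unique solution in $\Ho_2^1(\Om)$, and
$\|u\|_{2,\Om}\leq C\|f\|_\Om$.
\end{lemma}

\begin{proof}
Young's inequality gives (\ref{coer}). The claim about $u$ follows from the
Lax--Milgram lemma and the standard estimate
$\|u\|_{2,\Om}\leq C(\|\dvr\rA\nabla u\|_\Om+\|u\|_\Om)$ for $u\in\Ho_2^1(\Om)$; see
\cite[Thm.~8.12]{GT}, whose localization argument also covers uniformly $C^2$
boundaries.

By the Riesz theorem, (\ref{weak}) reads $Tu_\e=F$ in $V_\e$. By (\ref{trace}), $T$ is
Lipschitz for each fixed $\e$. By (\ref{mon}), (\ref{trace}), (\ref{coer}),
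\[
\RE(Tv_1-Tv_2,v_1-v_2)_{V_\e}\geq\big(\tfrac{c_0}2-C\rho\vk\mu_0\big)\|v_1-v_2\|_{1,\Om^\e}^2
\geq\tfrac{c_0}4\|v_1-v_2\|_{1,\Om^\e}^2 .
\]
Hence $v\mapsto v-s(Tv-F)$ is a contraction for small $s>0$.
\end{proof}

\section{Properties of corrector}

We set $W:=0$ and $\Xi_\e:=0$ in $\om$, and $W:=1$ in $U\setminus E$. Traces of $W$ on
$\p\om$ are taken from outside the cavity.

\begin{lemma}\label{lm:max}
Let $w$ be a cell solution in $\{r<r_0\}\setminus\overline\om$, $r_0\geq r_-$. If
$|w|\leq m$ on $\{r=r_0\}$, then $|w|\leq m$ everywhere.
\end{lemma}

\begin{proof}
We may assume $m>0$. Test the equation with $h\overline w$, where $h:=(1-m/|w|)_+$.
The Robin term, if present, has a non-negative real part. Therefore
\[
\int_{\{|w|>m\}}\Big(h\,\rA_k\nabla w\cdot\nabla\overline w
+\frac m{|w|}\,\rA_k\nabla|w|\cdot\nabla|w|\Big)\,dx\leq0 .
\]
Thus $(|w|-m)_+$ is constant, and it vanishes on $\{r=r_0\}$.
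\end{proof}

For $n\geq3$ the function $X$ is well defined. Indeed, take a smooth $\chi$ equal to
$0$ near $\overline\om$ and to $1$ near infinity. The Lax--Milgram lemma gives
$X-\chi$ in the space of $w\in L_{2n/(n-2)}$ with $\nabla w\in L_2$, with zero trace if
(\ref{bc}) requires it. Then $X-1$ is harmonic and tends to zero at infinity, which
implies (\ref{X}). Lemma~\ref{lm:max} with $r_0\to\infty$ gives uniqueness and
$|X|\leq1$.

A harmonic $W_2^1$-function that is constant on a $C^2$ component of the boundary is
$C^1$ up to that component \cite[Cor.~8.36]{GT}; we use this fact only
qualitatively. Hence the flux $\sigma:=\nu\cdot\rA_k\nabla W$, with $\nu$ pointing out
of $E\setminus\om$, is defined on $\p E$, and on $\p\om$ for $k\in\MM_{R,1}$. For
$k\in\MM_{R,2}$ we put $\sigma:=-\rho^{-1}b_kW$ on $\p\om$, in accordance with
(\ref{bc}). Then
\begin{equation}\label{green}
\int_{E\setminus\om}\rA_k\nabla W\cdot\nabla\phi\,dx
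=\int_{\p E}\sigma\phi\,ds+\int_{\p\om}\sigma\phi\,ds,
\qquad\phi\in W_2^1(E\setminus\overline\om).
\end{equation}
For $k\in\MM_D$ we require $\phi=0$ on $\p\om$ and omit the last integral.

\begin{lemma}\label{lm:point}
We have $|W|\leq1$, $|\sigma|\leq C\e$ on $\p E$, and
\begin{equation}\label{decay}
|1-W|\leq C\e^nG(r)\quad\text{in }E.
\end{equation}
If $k\in\MM_{R,1}$, then $|\sigma|\leq C(\rho\vk)^{-1}$ on $\p\om$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:max} gives $|W|\leq1$. The function $|1-W|$ is subharmonic for
$r_-<r<r_+$, is at most $2$, and vanishes on $\p E$. Hence $|1-W|\leq2G(r)/G(r_-)$ in
this shell, and trivially also for $r\leq r_-$. By (\ref{G}) this is (\ref{decay}).
Both sides of (\ref{decay}) vanish on $\p E$, so there
$|\sigma|\leq C\e^n|G'(r_+)|\leq C\e$.

Let $k\in\MM_{R,1}$ and fix a point of $\p\om$. By A1, in the variables $y$ the cavity
contains a ball $B_{c\rho}(z)$ touching $\p\om$ at this point. The harmonic function
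\[
h(y):=\frac{G(c\rho)-G(|y-z|)}{G(c\rho)-G(r_+/2)}
\]
is non-negative on $\p\om$ and at least $1$ on $\p E$. Hence $|W|\leq h$. Both functions
vanish at the chosen point, and the denominator is of order $\rho^{2-n}\vk$. So at this
point $|\sigma|\leq C|\nabla h|\leq C(\rho\vk)^{-1}$.
\end{proof}

\begin{lemma}\label{lm:mult}
For all $\vp,\psi\in W_2^1(U)$,
\begin{align}
\|\vp\nabla W\|_{E\setminus\om}^2+\rho^{-1}\|\vp W\|_{\p\om}^2
&\leq C\|\vp\|_{1,U}^2,\label{m1}\\
\|(1-W)\vp\|_U&\leq C\e\|\vp\|_{1,U},\label{m2}\\
\int_{E\setminus\om}|\vp||\psi||\nabla W|\,dx
&\leq C\e\|\vp\|_{1,U}\|\psi\|_{1,U}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
By density it suffices to prove (\ref{m1}) for smooth $\vp$. Put
$\phi=|\vp|^2\overline W$ in (\ref{green}) and take the real part. On $\p\om$ either
$W=0$, or $\RE\sigma\overline W\leq-c_2\rho^{-1}|W|^2$. Lemma~\ref{lm:point} then gives
\[
c\big(\|\vp\nabla W\|_{E\setminus\om}^2+\rho^{-1}\|\vp W\|_{\p\om}^2\big)
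\leq\e\|\vp\|_{\p E}^2+\|\vp\nabla W\|_{E\setminus\om}\|\nabla\vp\|_U .
\]
The trace inequality in (\ref{PT}), applied to $|\vp|^2$, shows that
$\e\|\vp\|_{\p E}^2\leq C\|\vp\|_{1,U}^2$. This proves (\ref{m1}).

By (\ref{decay}), $\|1-W\|_U^2\leq2\|1-W\|_{L_1(E)}\leq C\e^{n+2}$. Now (\ref{m2})
follows from (\ref{PT}) and
\[
\|(1-W)\vp\|_U\leq2\|\vp^\bot\|_U+|\la\vp\ra|\,\|1-W\|_U .
\]

For (\ref{m3}) we first show that
\begin{equation}\label{L1}
\|\nabla W\|_{L_1(E\setminus\om)}\leq C\e^{n+1}.
\end{equation}
By (\ref{m1}) with $\vp=1$ we have $\|\nabla W\|_{E\setminus\om}\leq C\e^{n/2}$. So the
set $\{r<2r_-\}$ contributes at most $C\rho^{n/2}\e^{n/2}=C\e^n\eta^{n/2}\leq C\e^{n+1}$.
For $2r_-\leq r<r_+$, apply the interior gradient estimate for harmonic functions to
$1-W$ in a ball of radius $d(r):=\frac12\min\{r,r_+-r\}$. By (\ref{decay}) it gives
$|\nabla W|\leq C\e^nG(r-d)/d$. Finally,
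\[
\int_0^{r_+}\frac{G(r-d(r))}{d(r)}\,r^{n-1}\,dr=C\e
\]
by scaling; the integrand is bounded near $r_+$ and has at most a logarithmic
singularity at $0$. This proves (\ref{L1}).

Since $\vp\psi=\la\vp\ra\la\psi\ra+\vp^\bot\psi+\la\vp\ra\psi^\bot$, the integral in
(\ref{m3}) is at most
\[
|\la\vp\ra\la\psi\ra|\,\|\nabla W\|_{L_1(E\setminus\om)}
+\|\vp^\bot\|_U\|\psi\nabla W\|_{E\setminus\om}
+|\la\vp\ra|\,\|\psi^\bot\|_U\|\nabla W\|_{E\setminus\om}.
\]
By (\ref{L1}), (\ref{m1}) and (\ref{PT}), each term is at most
$C\e\|\vp\|_{1,U}\|\psi\|_{1,U}$.
\end{proof}

The next lemma produces the strange term. We denote $Q_\e:=\g_\e\Ups\beta_\e$.

\begin{lemma}\label{lm:flux}
We have $|\beta_\e|\leq C$, and for all $\phi\in W_1^1(U)$
\begin{equation}\label{flux}
\Big|\int_{\p E}\sigma\phi\,ds-\int_UQ_\e\phi\,dx\Big|\leq C\e\|\phi\|_{W_1^1(U)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi:=\int_{\p E}\sigma\,ds$, and let $m(r)$ be the mean of $W$ over the sphere
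$|y|=r$. The flux through each such sphere with $r_-\leq r\leq r_+$ equals $\Phi$. In the
variables $y$ this reads $\Phi=\Ups(M_k)r^{n-1}m'(r)$. Since $m(r_+)=1$,
\begin{equation}\label{Phi}
\Phi=\Ups(M_k)\,\frac{1-m(r_-)}{G(r_-)} .
\end{equation}

Let $n\geq3$. The spherical means of $X$ are linear in $r^{2-n}$, so by (\ref{X}) its
mean over $|y|=r_-$ is $1+K_kR_5^{2-n}$. As $|X|\leq1$, we get $|K_k|\leq C$, and hence
$|\beta_\e|\leq C$. The maximum principle in $\{r>r_-\}$ gives
$|1-X|\leq2(r_-/r)^{n-2}$. Thus $|X-W|\leq C\eta^{n-2}\leq C\e^2$ on $\p E$, and by
Lemma~\ref{lm:max} this holds throughout $E\setminus\om$. Therefore
$1-m(r_-)=-K_kR_5^{2-n}+O(\e^2)$.

Let $n=2$. By (\ref{two}) and by (\ref{m1}) with $\vp=1$,
\[
|m(r_-)|^2\leq C\rho^{-1}\|W\|_S^2
\leq C\big(\rho^{-1}\|W\|_{\p\om}^2+\|\nabla W\|_D^2\big)\leq C\e^2 .
\]
For $k\in\MM_D$ we use here a ball inside $\om$ in place of $\om$; this is possible
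because the zero extension of $W$ belongs to $W_2^1$.

In both cases (\ref{G}) and (\ref{Phi}) yield
$\Phi=\e^n\g_\e\Ups(M_k)q_k+O(\e^{n+1})$. Since $\beta_\e=\e^nq_k/|U|$ and
$|\Ups-\Ups(M_k)|\leq C\e$ on $U$, it follows that
\[
\Big|\Phi\la\phi\ra-\int_UQ_\e\phi\,dx\Big|\leq C\e\|\phi\|_{L_1(U)} .
\]
It remains to note that
$|\int_{\p E}\sigma\phi^\bot ds|\leq C\e\|\phi^\bot\|_{L_1(\p E)}
\leq C\e\|\nabla\phi\|_{L_1(U)}$ by Lemma~\ref{lm:point} and (\ref{PT}).
\end{proof}

\section{Operator estimates}

\subsection{$W_2^1$- and $L_2$-estimates}

We first compute the form on the corrected function.

\begin{lemma}\label{lm:res}
Let $u\in W_2^2(\Om)\cap\Ho_2^1(\Om)$ and $v\in V_\e$. Then $u\Xi_\e\in V_\e$ and
\[
\big|\hf_{\Om^\e}(u\Xi_\e,v)-\hf_\Om(u,v)-(Q_\e u,v)_\Om-(\sigma u,v)_{\p\theta_R}\big|
\leq C\e\|u\|_{2,\Om}\|v\|_{1,\Om^\e} .
\]
\end{lemma}

\begin{proof}
The inclusion follows from $|W|\leq1$ and (\ref{m1}). By the product rule,
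$\hf_{\Om^\e}(u\Xi_\e,v)-\hf_\Om(u,v)$ is the sum over $k$ of the following terms:
\begin{align*}
I_1&:=\int_U(W-1)\Big(\rA\nabla u\cdot\nabla\overline v
+\big(P\cdot\nabla u+(P_0-\lambda)u\big)\overline v\Big)\,dx,\\
I_2&:=\int_{E\setminus\om}u\,(\rA-\rA_k)\nabla W\cdot\nabla\overline v\,dx,\\
I_3&:=\int_{E\setminus\om}\overline v\,(uP-\rA_k\nabla u)\cdot\nabla W\,dx,\\
I_4&:=\int_{E\setminus\om}\rA_k\nabla W\cdot\nabla(u\overline v)\,dx .
\end{align*}
Each of $I_1$, $I_2$, $I_3$ is bounded by $C\e\|u\|_{2,U}\|v\|_{1,U}$. For $I_1$, apply
(\ref{m2}) to $u$ and $\nabla u$. For $I_2$, use $|\rA-\rA_k|\leq C\e$ and (\ref{m1}). For
$I_3$, apply (\ref{m3}) to the pairs $(u,v)$ and $(\nabla u,v)$.

Identity (\ref{green}) holds with $\phi=u\overline v$ for smooth $u$, and by (\ref{m1}) it
extends to all $u\in W_2^1(U)$. Together with (\ref{flux}) it gives
\[
I_4=(Q_\e u,v)_U+(\sigma u,v)_{\p\om}+O(\e)\|u\|_{1,U}\|v\|_{1,U},
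\]
with no boundary term for $k\in\MM_D$. The balls $U_k$ are disjoint, so summation over
$k$ and Lemma~\ref{lm:ext} complete the proof.
\end{proof}

We prove the estimates for an arbitrary potential, since this will also give their
sharpness.

\begin{lemma}\label{lm:main}
Let $\RE\lambda\leq\lambda_0$, with $\lambda_0$ as in Lemma~\ref{lm:solv}. Let
$Q\in L_\infty(\Om)$, $u\in W_2^2(\Om)\cap\Ho_2^1(\Om)$, $f:=(\cL+Q-\lambda)u$, and let
$u_\e$ solve (\ref{pert}). Then, with $N:=\|u\|_{2,\Om}+\|f\|_\Om$ and $C$ independent of
$Q$,
\[
\|u_\e-u\Xi_\e\|_{1,\Om^\e}+\|u_\e-u\|_{\Om^\e}
\leq C\big(\e+\|Q_\e-Q\|_\fM+(\rho\vk\mu_1)^{-1/2}+\rho\mu_2\big)N .
\]
The term with $\mu_i$ is omitted if $\MM_{R,i}=\emptyset$.
\end{lemma}

\begin{proof}
Put $v:=u_\e-u\Xi_\e\in V_\e$. We combine (\ref{weak}), Lemma~\ref{lm:res} and the
identity $\hf_\Om(u,v)+(Qu,v)_\Om=(f,v)_\Om$. This gives
\begin{equation}\label{energy}
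\hf_{\Om^\e}(v,v)+\big(a^\e(\cdot,u_\e)+\sigma u,v\big)_{\p\theta_R}
=\big((Q-Q_\e)u,v\big)_\Om-(f,v)_\theta+O(\e)N\|v\|_{1,\Om^\e}.
\end{equation}
By (\ref{m2}), $\|v\|_\theta\leq\|(1-\Xi_\e)v\|_\Om\leq C\e\|v\|_{1,\Om^\e}$. So the right
hand side is bounded by $C(\e+\|Q_\e-Q\|_\fM)N\|v\|_{1,\Om^\e}$.

We bound $J:=\RE\big(a^\e(x,u_\e)+\sigma u\big)\overline v$ from below pointwise on
$\p\om$. If $k\in\MM_{R,1}$, then $u_\e=v$ there, and
\[
J\geq\mu_1|v|^2-|\sigma u||v|\geq-\frac{|\sigma u|^2}{4\mu_1}.
\]
By Lemma~\ref{lm:point} and (\ref{trace}),
$\int_{\p\om}J\,ds\geq-C(\rho\vk\mu_1)^{-1}\|u\|_{1,U}^2$.

If $k\in\MM_{R,2}$, then $a^\e(x,u_\e)+\sigma u=\rho^{-1}b_kv+\tilde a_k(x,v+uW)$. Since
$\rho\mu_2\leq c_2/2$ for small $\e$,
\[
J\geq\frac{c_2}{2\rho}|v|^2-\mu_2|uW||v|\geq-\frac{\rho\mu_2^2}{2c_2}|uW|^2 .
\]
By (\ref{m1}), $\int_{\p\om}J\,ds\geq-C(\rho\mu_2)^2\|u\|_{1,U}^2$.

Taking the real part of (\ref{energy}) and using (\ref{coer}), we obtain
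\[
\|v\|_{1,\Om^\e}^2\leq C\big(\e+\|Q_\e-Q\|_\fM\big)N\|v\|_{1,\Om^\e}
+C\big((\rho\vk\mu_1)^{-1}+(\rho\mu_2)^2\big)N^2 .
\]
This is the $W_2^1$-estimate. The $L_2$-estimate follows because
$\|(1-\Xi_\e)u\|_\Om\leq C\e N$ by (\ref{m2}).
\end{proof}

By Lemma~\ref{lm:flux} the functions $\beta_\e$ are uniformly bounded. Under A3 each of
their weak-$*$ limit points in $L_\infty(\Om)$ coincides with $\beta$, so
$\beta\in L_\infty(\Om)$. Apply Lemmata~\ref{lm:solv} and~\ref{lm:main} with
$Q=\g\Ups\beta$ and $u=u_0$. Then $N\leq C\|f\|_\Om$. Multiplication by
$\Ups\in W_\infty^1(\Om)$ is bounded in $\Ho_2^1(\Om)$, so
\[
\|Q_\e-Q\|_\fM=\big\|(\g_\e-\g)\Ups\beta_\e+\g\Ups(\beta_\e-\beta)\big\|_\fM
\leq C\big(|\g_\e-\g|+\g\|\beta_\e-\beta\|_\fM\big).
\]
For $\g=0$ we take $Q=0$ and do not need A3. This proves the unique solvability and
estimates (\ref{estW}), (\ref{estL}).

\subsection{Sharpness of estimates}

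Let $\Om=\RR^n$, $\cL=-\Delta$, and let $\lambda\leq\lambda_0$ be real. We take
\[
M_k=\ell\e k,\quad k\in\mathbb Z^n,\qquad \hat\om_k=B_1(0),\qquad
R_1=1,\quad R_2=R_4=2,\quad R_3=3,
\]
with $7\leq\ell\leq8$. All cavities belong to $\MM_{R,2}$, and $a^\e(x,u)=\rho^{-1}bu$
with a number $1\leq b\leq2$. We prescribe $\g_\e\to1$, which determines $\eta$.

If $b_k=b$, then $K_k=-b/(b+n-2)$ for $n\geq3$. Thus $q_k=q(b)$, where
\[
q(b):=\frac{(n-2)b}{b+n-2}\quad(n\geq3),\qquad q(b):=1\quad(n=2).
\]
The functions $\beta_\e$ and $Q_\e$ are then periodic, with means $q(b)\ell^{-n}$ and
$\tilde Q_\e:=\g_\e|\p B_1(0)|q(b)\ell^{-n}$. The $L_1$-Poincar\'e inequality for
$u\overline v$ on each periodicity cube gives
\begin{equation}\label{per}
\|\beta_\e-q(b)\ell^{-n}\|_\fM+\|Q_\e-\tilde Q_\e\|_\fM\leq C\e .
\end{equation}
In all examples below $\beta=q(1)7^{-n}$, and the homogenized potential is the constant
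$Q:=|\p B_1(0)|\beta>0$.

\smallskip
\emph{The second, third and fifth terms.} Choose $t=t(\e)\to0$ with $t/\e\to+\infty$, and
consider three families:
\[
(\g_\e,\ell,b)=(1+t,7,1),\qquad(1,7+t,1),\qquad(1,7,1+t).
\]
The last one is used only for $n\geq3$. In A2 we always take $b_k=1$ and
$\mu_2=(b-1)/\rho$. By (\ref{per}), in these families the second, the third and the fifth
term of $\delta(\e)$, respectively, is of exact order $t$, and the other terms are
$O(\e)$. Also, $|\tilde Q_\e-Q|$ is of exact order $t$.

Fix $f\neq0$ and let $\tilde u:=(-\Delta+\tilde Q_\e-\lambda)^{-1}f$. The same perturbed
problem satisfies A2 with $b_k=b$ and $\mu_2=0$. With this choice, Lemma~\ref{lm:main} and
(\ref{per}) give $\|u_\e-\tilde u\|_{\Om^\e}\leq C\e$. On the other hand,
\[
u_0-\tilde u=(\tilde Q_\e-Q)(-\Delta+\tilde Q_\e-\lambda)^{-1}u_0,
\]
and the last factor converges in $L_2(\RR^n)$ to a non-zero function. Hence
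$\|u_0-\tilde u\|_{\RR^n}\geq ct$. By (\ref{m2}), both $\|u_0-\tilde u\|_\theta$ and
$\|(1-\Xi_\e)u_0\|_{\RR^n}$ are $O(\e)$. Therefore
\[
\|u_\e-u_0\|_{\Om^\e}\geq ct-C\e,\qquad
\|u_\e-u_0\Xi_\e\|_{1,\Om^\e}\geq ct-C\e .
\]
So the second and third terms, and for $n\geq3$ the fifth term, are order sharp in both
(\ref{estW}) and (\ref{estL}).

\smallskip
\emph{The term $\e$.} Take $(\g_\e,\ell,b)=(1,7,1+\e/\vk)$, again with $b_k=1$ and
$\mu_2=(b-1)/\rho$. Then $\delta(\e)=O(\e)$, and its fifth term equals $\e$. Fix
$u_0\in C_0^\infty(\RR^n)$ equal to $1$ on $B_1(0)$, and let $f:=(-\Delta+Q-\lambda)u_0$. Fix
a non-zero smooth $\psi\geq0$ supported in $\{2<|x|<3\}$, and put
\[
\psi_\e(x):=\sum_{k:\ U_k\subset B_1(0)}\psi\big((x-M_k)/\e\big).
\]
Near the support of $\psi_\e$ we have $\Xi_\e=u_0=1$, so there $v:=u_\e-u_0\Xi_\e$ solves
$(-\Delta-\lambda)v=Q$. Hence
\[
c\leq\int_{\RR^n}Q\psi_\e\,dx=(\nabla v,\nabla\psi_\e)_{\Om^\e}-\lambda(v,\psi_\e)_{\Om^\e}
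\leq C\e^{-1}\|v\|_{1,\Om^\e}.
\]
Thus the first and fifth terms are order sharp in (\ref{estW}) in every dimension. The same
argument works for $b=1$ with $Q_\e$ in place of $Q$, when $\e$ is the only term left in
Lemma~\ref{lm:main}. The proof of Theorem~\ref{th} is complete.

\end{document}
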